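\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\sm}{\setminus}
\let\sub=\subseteq
\let\phi=\varphi
\let\es=\emptyset

\title{Nowhere-zero flows from finite cycles in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every bridgeless graph, of any cardinality, has an orientation and a family of finite directed cycles covering each edge at least once and at most eight times. Thomassen had obtained such covers with finite multiplicities, and with bounded multiplicities when the cycles need not be directed. For locally finite graphs with countably many ends we replace eight by five, which extends Seymour's 6-flow theorem. Indeed, every nowhere-zero $k$-flow of such a graph can be turned into one that is a sum of finite directed cycles. With uncountably many ends this fails, already for $k=4$ and planar graphs.
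\end{abstract}

\section{Introduction}

A finite graph has a nowhere-zero $k$-flow if and only if it has an orientation and a family of directed cycles such that every edge lies in at least one and at most $k-1$ of them. Every finite bridgeless graph has such a flow for $k=8$, by a theorem of Jaeger~\cite{Jaeger}, and even for $k=6$, by a theorem of Seymour~\cite{Seymour}. Tutte~\cite{Tutte} conjectured that $k=5$ will do.

In an infinite graph, flows and families of cycles are no longer the same thing. If all we ask of a flow is that it be balanced on every finite cut, the finite theorems extend by compactness; see~\cite{MM}. But such a flow may come in from infinity and leave again without ever closing up. In the square grid, for instance, one unit sent to the right along every horizontal edge and upwards along every vertical edge is a nowhere-zero $2$-flow with no directed cycle at all. We shall call a flow \emph{finitary} if it is a sum of finite directed cycles. Is there a $k$ such that every bridgeless graph has a finitary nowhere-zero $k$-flow?

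The graphs for which $k=2$ works were determined by Nash-Williams~\cite{NW}: they are those without a finite odd cut. For arbitrary bridgeless graphs, Thomassen proved two results, each of which gives up one of our requirements. There is always an orientation with a family of directed cycles that covers every edge at least once and only finitely often~\cite[Theorem~11]{Th16}; for countable graphs, Assem, Mahmoud and Miraftab~\cite{AMM} have recently given a new proof of this. And there is always a family of undirected cycles that covers every edge at least once and at most seven times~\cite{Th17}. Jo\'o~\cite{Joo} characterized the digraphs that decompose into directed cycles. His condition involves all the infinite cuts, and over these compactness gives no control. As far as we know, no bound for directed cycles has been obtained before.

In this paper we answer the above question in the affirmative, with $k=9$. For locally finite graphs with countably many ends we obtain $k=6$, and we show that for these graphs the finitary 5-flow conjecture is equivalent to the finite one. We do not determine the least $k$ that works for all graphs. By the Petersen graph it is at least~$5$, and we do not know whether it is at most~$6$.

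The main idea is to trade a cycle through infinity for a finite one. Subtracting $k$ units along a directed cycle of a nowhere-zero $k$-flow reverses that cycle and leaves a nowhere-zero $k$-flow, and this remains true for `cycles' that pass through ends. Adding $k$ units along a finite cycle makes it directed, at the price of larger values. If the two cycles agree on the finite part of the graph that has been dealt with already, the two operations cancel there. No edge then has to pay the price more than once.

Section~\ref{sec:term} collects definitions and a few known facts. In Section~\ref{sec:first} we carry out the exchange just described. It turns any nowhere-zero $k$-flow into a finitary $2k$-flow, and an example shows that some loss cannot be avoided. This first bound gives only $k=12$ for bridgeless graphs. We improve it to~$9$ in Section~\ref{sec:nine}, by choosing the flow we start from with more care. In Section~\ref{sec:ends} we show that nothing is lost when there are only countably many ends.

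\section{Terminology and basic facts}\label{sec:term}

For standard notions, including ends, we refer to~\cite{Diestel}. Parallel edges are allowed. Loops are irrelevant to our problem, and will occur only as the result of contractions. All paths and cycles are finite.

Let $G=(V,E)$ be a graph with a fixed reference orientation. For $X\sub V$ we write $\delta(X)$ for the \emph{cut} formed by the edges between $X$ and $V\sm X$. Let $\phi$ be a function on $E$ with values in $\Z$ or~$\Z_k$. If $\phi$ is non-zero on only finitely many edges of $\delta(X)$, we let $\partial\phi(X)$ denote the sum of its values on the edges leaving $X$ minus the sum of its values on the edges entering~$X$. We call $\phi$ a \emph{flow} if $\partial\phi(X)=0$ whenever $\delta(X)$ is finite. It is enough to check this for finite bonds. Flows are integer-valued unless we say otherwise, and a \emph{$k$-flow} is one with $|\phi|\le k-1$. A \emph{circulation} is an integer-valued function $\zeta$ of finite support with $\partial\zeta(\{v\})=0$ for every vertex~$v$. It satisfies $\partial\zeta(X)=0$ for all $X\sub V$.

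An edge $e$ \emph{points} in its reference direction if $\phi(e)>0$, and in the opposite direction if $\phi(e)<0$. These directions turn the support of $\phi$ into a digraph~$D(\phi)$. A function $\eta$ \emph{conforms} to $\phi$ if $\eta(e)$ lies between $0$ and $\phi(e)$, inclusively, for every edge~$e$. We identify a directed cycle with the circulation that sends one unit round it. A flow $\phi$ is \emph{finitary} if there is a family of directed cycles of $D(\phi)$ such that every edge $e$ lies in exactly $|\phi(e)|$ of them.

Given a finite set $F\sub E$, let $G.F$ be the finite graph with edge set $F$ obtained by contracting every component of $G-F$ to a vertex and discarding isolated vertices. Its cuts are the cuts of $G$ contained in~$F$. Our first two lemmas are routine applications of compactness.

\begin{lemma}\label{compact}
Let $N\sub E$. Suppose that for every finite $F\sub E$ the graph $G.F$ has a $\Z_k$-valued flow that is non-zero on $F\cap N$. Then $G$ has a $k$-flow that is non-zero on~$N$.
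\end{lemma}

\begin{proof}
By a theorem of Tutte (see~\cite[Chapter~6]{Diestel}), every $\Z_k$-valued flow on a finite graph is the reduction mod~$k$ of a $k$-flow. So for every $F$, the functions in $\{1-k,\dotsc,k-1\}^E$ that are non-zero on $F\cap N$ and restrict to a flow on $G.F$ form a non-empty closed set. These sets decrease as $F$ grows, and hence have a common element.
\end{proof}

\begin{lemma}\label{unit}
If $\rho$ is a flow with $\rho(e)\ne0$, there is a $2$-flow $\eta$ that conforms to $\rho$ and satisfies $\eta(e)\ne0$.
\end{lemma}

\begin{proof}
For every finite $F\ni e$, the restriction of $\rho$ to $F$ is a flow on~$G.F$, in which $e$ lies on a directed cycle. Apply compactness as before.
\end{proof}

To recognize finitary flows we shall use the countable case of Jo\'o's theorem~\cite{Joo}, whose short proof we include.

\begin{lemma}\label{criterion}
A nowhere-zero flow $\phi$ on a countable graph is finitary if every infinite cut has infinitely many edges pointing in each direction.
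\end{lemma}

\begin{proof}
Replace every edge $e$ of $D(\phi)$ by $|\phi(e)|$ parallel copies. In the resulting digraph, every vertex set is entered and left by equally many edges. Hence every edge lies on a directed cycle: otherwise it would enter the set of vertices reachable from its head, which no edge leaves. Deleting the edges of a directed cycle preserves the equality. We can thus decompose the digraph into directed cycles greedily.
\end{proof}

Uncountable graphs are reduced to countable ones by the existence of \emph{bond-faithful decompositions}:

\begin{theorem}[Laviolette~\cite{Laviolette}]\label{faithful}
Every graph $G$ is the edge-disjoint union of countable connected subgraphs such that every finite bond of any of these subgraphs is also a bond of~$G$.
\end{theorem}

Note that every flow on $G$ restricts to a flow on each of these subgraphs, and that they are bridgeless if $G$ is.

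\section{A first bound for finitary flows}\label{sec:first}

In this section we show how to exchange cycles through infinity for finite ones. We allow for a family $\C$ of cycles on which the given flow may vanish. This will not be needed until Section~\ref{sec:nine}, and on a first reading one may take $\C=\es$.

\begin{lemma}\label{exchange}
Let $G$ be a countable graph, $\C$ a family of edge-disjoint cycles in~$G$, and $Z$ the set of their edges. If $G$ has a $k$-flow $\chi$ that is non-zero outside~$Z$, then it has a finitary nowhere-zero flow $\phi$ with $|\phi|\le 2k-1$ outside $Z$ and $|\phi|\le 3k-1$ on~$Z$.
\end{lemma}

\begin{proof}
Choose the reference orientation so that the cycles in $\C$ are directed, and let $\psi$ be their sum. Thus $\psi$ is $1$ on $Z$ and $0$ elsewhere. We begin with the following claim.

\smallskip
\emph{Let $\eta$ be a $2$-flow and $F\sub E$ a finite set. Then there is a circulation $\zeta$ with values in $\{-1,0,1\}$ that agrees with $\eta$ on $F$ and is negative on an edge of $Z$ only if $\eta$ is.}
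\smallskip

For an edge $f\notin F$ put $I_f=\{0,1\}$ if $f\in Z$ and $\eta(f)\ge0$, and $I_f=\{-1,0,1\}$ otherwise. Note that $\eta(f)\in I_f$. Among the functions $\zeta$ of finite support that agree with $\eta$ on $F$ and satisfy $\zeta(f)\in I_f$ for all $f\notin F$, choose one that minimizes $\sum_v|\partial\zeta(\{v\})|$. Suppose that it is not a circulation. Then $\partial\zeta(\{v\})<0$ for some vertex~$v$. Let $X$ be the set of vertices to which one more unit can be sent from~$v$, along a path in $G-F$, without leaving any of the sets~$I_f$. By minimality, no $x\in X$ has $\partial\zeta(\{x\})>0$. Hence $\partial\zeta(X)<0$.

On every edge $f\in\delta(X)\sm F$, the function $\zeta$ sends as much out of $X$ as $I_f$ permits. In particular $\zeta(f)\ne0$ if $f\notin Z$, and also if $f\in Z$ is directed out of~$X$. So $\delta(X)$ contains only finitely many edges of these two kinds. Every cycle in $\C$ that meets $\delta(X)$ has an edge directed out of~$X$, so only finitely many of them meet~$\delta(X)$. Therefore $\delta(X)$ is finite. But then $\partial\zeta(X)\ge\partial\eta(X)=0$, a contradiction. This proves the claim.

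We now construct finite sets $\es=F_0\sub F_1\sub\dotsb$ of edges, flows $\chi=\chi_0,\chi_1,\dotsc$, and circulations $\zeta_1,\zeta_2,\dotsc$. Writing
\[
  \rho_n=\chi_n-(\zeta_1+\dotsb+\zeta_n),
\]
we shall maintain the following conditions.
\begin{enumerate}[(i)]
\item Outside $F_n$ we have $|\chi_n|\le k-1$ and $\zeta_1=\dotsb=\zeta_n=0$.
\item On $Z$ we have $1-k\le\chi_n\le 2k-1$.
\item Outside $Z$ we have $0<|\chi_n|\le 2k-1$, and on every edge there each of $\zeta_1,\dotsc,\zeta_n,\rho_n$ is zero or has the sign of~$\chi_n$.
\end{enumerate}
Fix a sequence $e_0,e_1,\dotsc$ in which every edge occurs infinitely often. In step $n$ put $F=F_n\cup\{e_n\}$. If $\rho_n(e_n)=0$, let $\eta=\zeta=0$. Otherwise let $\eta$ be given by Lemma~\ref{unit} for $\rho_n$ and~$e_n$, and let $\zeta$ be given by the claim. Put
\[
  \chi_{n+1}=\chi_n-k\eta+k\zeta,\qquad \zeta_{n+1}=\zeta,
\]
and let $F_{n+1}$ be the union of $F$ and the support of~$\zeta$.

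Let us check (i)--(iii). On $F$ we have $\zeta=\eta$, and $\eta$ conforms to~$\rho_n$. Hence
\begin{equation}\label{onF}
  \chi_{n+1}=\chi_n\quad\text{and}\quad|\rho_{n+1}|=|\rho_n|-|\zeta_{n+1}|\qquad\text{on }F,
\end{equation}
and the conditions persist there. Outside $F$ we have $\rho_n=\chi_n$, so $\eta$ conforms to~$\chi_n$. Therefore $\chi'=\chi_n-k\eta$ satisfies $|\chi'|\le k-1$ outside~$F$, and it has the same zeros as~$\chi_n$. This settles the edges $f\notin F$ with $\zeta(f)=0$. If $\zeta(f)\ne0$, then $\chi_{n+1}(f)=\chi'(f)+k\zeta(f)$ has the sign of $\zeta(f)$ and absolute value between $1$ and $2k-1$. This gives~(iii), and it gives (ii) when $\zeta(f)=1$. Finally, if $f\in Z$ and $\zeta(f)=-1$, then $\eta(f)=-1$ too, and $\chi_{n+1}(f)=\chi_n(f)$.

By~\eqref{onF}, the $\chi_n$ are eventually constant on every edge, and their limit $\chi_\infty$ is a flow. Moreover, $|\rho_n(e)|$ drops whenever $e=e_n$ and $\rho_n(e)\ne0$, and it never rises once $e\in F_n$. So $\rho_n(e)$ is eventually zero, and from then on the $\zeta_n$ vanish on~$e$. Thus every edge lies in the support of only finitely many~$\zeta_n$, and $\chi_\infty=\sum_n\zeta_n$.

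Put $\phi=k\psi+\chi_\infty$. By (ii) we have $1\le\phi\le3k-1$ on~$Z$, and by (iii) we have $0<|\phi|\le2k-1$ elsewhere. It remains to verify the condition of Lemma~\ref{criterion} for an infinite cut $\delta(X)$.

The cycles in $\C$ are directed cycles of $D(\phi)$. If infinitely many of them meet $\delta(X)$, they supply infinitely many edges in each direction. If not, then $\delta(X)\cap Z$ is finite. Each of the infinitely many other edges of $\delta(X)$ lies in the support of some~$\zeta_n$. So there are infinitely many $\zeta_n$ whose support meets $\delta(X)$ but avoids $\delta(X)\cap Z$. Each of these crosses the cut in both directions, and by (iii) it does so along edges of~$D(\phi)$. As every edge is used by only finitely many~$\zeta_n$, we again have infinitely many edges in each direction.
\end{proof}

Applying Lemma~\ref{exchange} with $\C=\es$ to the subgraphs from Theorem~\ref{faithful}, we obtain our first bound.

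\begin{theorem}\label{double}
Every graph with a nowhere-zero $k$-flow has a finitary nowhere-zero $2k$-flow.\qed
\end{theorem}

If $G$ is bridgeless, so is every~$G.F$. By Seymour's theorem and Lemma~\ref{compact}, Theorem~\ref{double} therefore yields finitary nowhere-zero $12$-flows in all bridgeless graphs. In the same way, the four colour theorem and Jaeger's 4-flow theorem~\cite{Jaeger} yield finitary nowhere-zero $8$-flows in bridgeless planar graphs and in $4$-edge-connected graphs.

One might hope that $2k$ could be replaced by $k$ in Theorem~\ref{double}. The following example shows that it cannot. Its recursive scheme, in which each generation spoils the cycles of the previous one, goes back to Aharoni and Thomassen~\cite{AT}.

\begin{proposition}\label{example}
There is a bridgeless cubic planar graph that has nowhere-zero $4$-flows, but none whose orientation contains a directed cycle.
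\end{proposition}

\begin{proof}
A \emph{gadget} consists of a path $x_1y_1z_1x_2y_2z_2x_3y_3z_3$, its \emph{spine}, a further vertex~$o$, and the six \emph{fresh} edges $x_iz_i$ and $y_io$ for $i=1,2,3$. To \emph{insert} a gadget in an edge $uv$ is to replace that edge by a new gadget and the two edges $ux_1$ and $z_3v$, which are not fresh. Let $G_0$ consist of two vertices joined by three fresh edges. Obtain $G_{n+1}$ from $G_n$ by inserting a gadget in every fresh edge. Let $G$ consist of all the vertices and all the non-fresh edges of these graphs.

The graph $G$ is cubic, and it is the increasing union of subdivisions of the~$G_n$. As these are planar and bridgeless, so is~$G$. By the four colour theorem and Lemma~\ref{compact}, it has a nowhere-zero $4$-flow.

Let $\phi$ be any such flow, and suppose that $C$ is a directed cycle of~$D(\phi)$. Among the gadgets that contain a vertex of~$C$, choose one, $\Gamma$, that was inserted last. Then $C$ avoids the gadgets inserted in the fresh edges of~$\Gamma$. So $C$ runs along the whole spine of~$\Gamma$, including the two edges by which it is attached, say from $x_1$ to~$z_3$. Everything that was ever inserted in place of a given fresh edge of $\Gamma$ is joined to the rest of $G$ by just two edges. Hence $\phi$ induces non-zero values on the fresh edges of~$\Gamma$, and with these it is balanced at every vertex of~$\Gamma$.

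Let $a_i,b_i,c_i,d_i\in\{1,2,3\}$ be the amounts flowing along $C$ into~$x_i$, from $x_i$ to~$y_i$, from $y_i$ to~$z_i$, and out of~$z_i$. The edge $x_iz_i$ carries $a_i-b_i=d_i-c_i\ne0$. The edge from $o$ to $y_i$ carries
\[
  s_i=c_i-b_i=d_i-a_i\ne0.
\]
If $|s_i|=2$, then $(b_i,c_i)=(a_i,d_i)$, contrary to $a_i\ne b_i$. So all three $s_i$ are odd. This contradicts $s_1+s_2+s_3=0$.
\end{proof}

\section{A 9-flow theorem for arbitrary graphs}\label{sec:nine}

Seymour~\cite{Seymour} builds his $6$-flow from a family of disjoint cycles and a $3$-flow that is non-zero outside them. This is just the input that Lemma~\ref{exchange} takes. Compactness alone, however, would return double rays in place of some of the cycles, so we have to construct them directly. We adapt the proof of Seymour's theorem due to DeVos and Nurse~\cite{DN}, in which flows are glued along bridges by a change of sign.

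By the \emph{pieces} of a graph we mean the vertex sets of the components that remain when all its bridges are deleted.

\begin{lemma}\label{cycles}
Every connected locally finite bridgeless graph $G$ has a family of edge-disjoint cycles and a $3$-flow that is non-zero on all edges outside these cycles.
\end{lemma}

\begin{proof}
Note first that if $Y\subsetneq V$ and $\delta(Y)$ is finite, then $G[Y]$ has only finitely many pieces~$K$, each with $\delta(K)$ finite. Indeed, every component of $G[Y]$ contains an endvertex of an edge in $\delta(Y)$. So does either side of any bridge of such a component, because $G$ is bridgeless. Hence all the bridges of $G[Y]$ lie on finitely many paths, one for each pair of such endvertices in a common component.

We shall maintain a partition of $V$ into a finite set of \emph{finished} vertices and finitely many \emph{open} sets. At the start, one vertex $r$ is finished, and the open sets are the pieces of $G-r$. In a step we choose an open set $K$ and two distinct edges $e,e'\in\delta(K)$. Let $v,v'$ be their endvertices in~$K$. As $G[K]$ is connected and bridgeless, it contains two edge-disjoint $v$--$v'$ paths, which are trivial if $v=v'$. Their union $Q$ is a finite connected graph with even degrees. We declare the vertices of $Q$ finished, and replace $K$ by the pieces of $G[K]-V(Q)$.

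Any given vertex $w$ can be finished in finitely many steps. Let $K$ be the open set containing it, and choose as $e$ the last edge of a shortest path from $w$ to $V\sm K$. Then the step either finishes $w$ or decreases its distance from the complement of its open set. So we can arrange that every vertex is finished eventually. The graphs $Q$ used in the process are disjoint, and each decomposes into cycles. Let $Z$ be the set of all their edges.

Fix a stage of the process, and let $H$ be the finite graph obtained from $G$ by contracting each set that is open at this stage to a vertex and deleting loops. Let $K$ be a set that is open at this or an earlier stage. We regard it also as a set of vertices of~$H$. By a \emph{solution for $K$} we mean a $\Z_3$-valued function on the edges of $H$ with an endvertex in $K$ that is non-zero outside $Z$ and balanced at every vertex of $H$ in~$K$. We show that every such $K$ has a solution, working backwards through the process.

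If $K$ is still open, it is a single vertex of $H$ of degree at least~$2$. It has a solution, since every element of $\Z_3$ is a sum of two non-zero elements.

Suppose now that $K$ was replaced by $V(Q)$ and pieces $K_1,\dotsc,K_m$, in a step using the edges $e$ and~$e'$. The edges between different $K_i$ do not lie in~$Z$, and they form a forest on $\{K_1,\dotsc,K_m\}$. Multiplying the solutions for the $K_i$ by suitable signs, we can thus make them agree on these edges. Give the value $1$ to all the remaining edges at $V(Q)$ other than $e$, $e'$ and the edges of~$Q$. Next, choose non-zero values on $e$ and $e'$ so that the net flow out of $V(Q)$ is zero. As $Q$ is connected, we can then choose values on its edges that balance each of its vertices. This is a solution for~$K$.

In the same way, the solutions for the pieces of $G-r$ combine to a function that is balanced at every vertex of $H$ other than~$r$, and hence also at~$r$. So $H$ has a $\Z_3$-valued flow that is non-zero outside~$Z$. For every finite $F\sub E$, the graph $G.F$ is a contraction of $H$ as soon as all the endvertices of $F$ are finished. The assertion now follows from Lemma~\ref{compact}.
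\end{proof}

We can now prove our main result.

\begin{theorem}\label{nine}
Every bridgeless graph has a finitary nowhere-zero $9$-flow. In other words, it has an orientation and a family of directed cycles such that every edge lies in at least one and at most eight of them.
\end{theorem}

\begin{proof}
By Theorem~\ref{faithful} we may assume that our graph $G$ is countable and connected. Replace every vertex $v$ of infinite degree by a ray with doubled edges, and attach the edges formerly at $v$ to distinct vertices of this ray. The resulting graph $G'$ is connected and locally finite, and each of its edges lies on a cycle. By Lemma~\ref{cycles} and Lemma~\ref{exchange} with $k=3$, it has an orientation and a family of directed cycles as desired.

Orient $G$ accordingly. The edges of $G$ on any one of these cycles form a finite subgraph of $G$ in which every vertex has equal in- and out-degree. Decomposing each of these subgraphs into directed cycles yields the required family in~$G$.
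\end{proof}

Since a directed cycle enters any vertex set as often as it leaves it, the orientation in Theorem~\ref{nine} is roughly balanced on all cuts, whether finite or infinite:

\begin{corollary}
Every bridgeless graph has an orientation in which, for every vertex set~$X$, the cardinality of the set of edges entering $X$ is at most eight times that of the set of edges leaving~$X$.\qed
\end{corollary}

\section{Graphs with countably many ends}\label{sec:ends}

In this last section we show that the phenomenon of Proposition~\ref{example} requires uncountably many ends. Throughout, $G$ is connected and locally finite.

\begin{theorem}\label{countable}
If $G$ has only countably many ends, then every nowhere-zero $k$-flow on $G$ is congruent mod~$k$ to a finitary nowhere-zero $k$-flow.
\end{theorem}

Fix a nowhere-zero $k$-flow, and call the $k$-flows congruent to it mod~$k$ its \emph{lifts}. On every edge a lift takes one of two values, one of each sign.

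A \emph{region} is a set $U\sub V$ with $\delta(U)$ finite. An end \emph{lives} in $U$ if its rays have tails in~$U$. The regions define a basis of the compact Hausdorff space of ends of~$G$, and a region in which no end lives is finite. A lift is \emph{tame} on $U$ if every infinite cut $\delta(X)$ with $X\sub U$ has infinitely many edges pointing in each direction. This property is not affected when only finitely many of the edges at $U$ change their values. A lift that is tame on two regions is tame on their union.

We first treat the case that only one end causes trouble.

\begin{lemma}\label{oneend}
Let $\omega$ be an end of~$G$, and call a lift \emph{admissible} if it is tame on every region in which $\omega$ does not live. Then every admissible lift agrees on any given finite set of edges with some finitary lift.
\end{lemma}

\begin{proof}
It suffices to prove the following claim.

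\smallskip
\emph{Let $\phi$ be an admissible lift and $F\sub E$ a finite set. Let $\sigma$ be a circulation with support in $F$ that conforms to~$\phi$, and let $e\in F$ satisfy $\sigma(e)\ne\phi(e)$. Then there is an admissible lift $\phi'$ that agrees with $\phi$ on $F$ and is such that $e$ lies on a directed cycle of $D(\phi'-\sigma)$.}
\smallskip

Indeed, starting with $\sigma=0$, we consider every edge $e$ infinitely often. Each time we put $e$ into~$F$. If $\sigma(e)\ne\phi(e)$, we replace $\phi$ by~$\phi'$, add the cycle to~$\sigma$, and put its edges into~$F$. The lifts then converge to one that is the sum of all these directed cycles.

To prove the claim, let $\A$ be the set of admissible lifts that agree with $\phi$ on~$F$. Let $e$ point from $t$ to~$h$. Let $X$ be the set of vertices that can be reached from $h$ in $D(\phi'-\sigma)$ for at least one $\phi'\in\A$. We suppose that $t\notin X$, and derive a contradiction.

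Exhaust $V$ by finite sets $S_1\sub S_2\sub\dotsb$, and let $W_n$ be the vertex set of the component of $G-S_n$ in which $\omega$ lives. Call a vertex set \emph{bounded} if it avoids some~$W_n$. Admissible lifts are tame on $V\sm W_n$ for every~$n$.

Consider an edge $f=uv\notin F$ with $u\in X$ and $v\notin X$. Choose $\phi'\in\A$ so that $D(\phi'-\sigma)$ contains a directed $h$--$u$ path~$P$. Then $f$ points from $v$ to $u$ in~$\phi'$. Let $A_f$ be the set of vertices that can be reached from $u$ in $D(\phi')-F$, and $B_f$ the set of those from which $v$ can be reached in this digraph. Since $v\notin X$, the set $B_f$ avoids both $P$ and~$A_f$. Note also that $A_f\sub X$.

Let us show that $A_f$ or $B_f$ is bounded. If $A_f$ is not, then for every $m$ there is a directed path $P_m$ from $u$ to $W_m$ in $D(\phi')-F$. For $n\le m$ with $u\notin W_n$, consider the last edge by which $P_m$ enters~$W_n$. As $\delta(W_n)$ is finite, K\"onig's infinity lemma lets us choose one such edge for every large $n$ so that any two consecutive ones come from a common~$P_m$. The segment of $P_m$ between these two edges lies in~$W_n$. Together with an initial segment from~$u$, these segments form a directed walk with a tail in every~$W_n$. This walk contains a directed ray in $A_f$ that starts at $u$ and belongs to~$\omega$. Likewise, if $B_f$ is not bounded, it contains a ray of $\omega$ directed towards~$v$.

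If both rays exist, they combine with $f$ to a directed double ray $L$ in $D(\phi')-F$. As both its tails belong to~$\omega$, sending one unit along $L$ defines a flow. Subtracting $k$ times this flow from $\phi'$ reverses~$L$, and yields a lift $\phi''$ that agrees with $\phi$ on~$F$. It is admissible, since any region in which $\omega$ does not live contains only finitely many vertices of~$L$. The first vertex of $P$ on $L$ lies in~$A_f$. Following $P$ to this vertex and then the reversed double ray, we reach $v$ in $D(\phi''-\sigma)$. This contradicts $v\notin X$.

Suppose that $A_f$ is bounded. In $\phi'$, no edge outside $F$ points out of~$A_f$. So $\delta(A_f)$ is finite, by tameness. The flows $\phi$ and $\phi'$ agree on~$F$, and therefore send the same total into $A_f$ along $\delta(A_f)\sm F$. On each of these edges $\phi'$ sends the larger of the two possible amounts, so $\phi$ and $\phi'$ agree on all of them. Thus in $\phi$, too, $f$~points from $v$ to~$u$, and no edge outside $F$ points out of~$A_f$. Similarly, if $B_f$ is bounded, then in $\phi$ the edge $f$ points from $v$ to~$u$, and no edge outside $F$ points into~$B_f$.

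From now on all directions refer to~$\phi$. We have seen that every edge of $\delta(X)\sm F$ points into~$X$. We show that there are at most $2M$ such edges, where $M=\sum_{g\in F}|\phi(g)|$.

Take finitely many of them with $A_f$ bounded. The union of their sets $A_f$ is a region contained in~$X$. All the chosen edges point into it, and only edges of $F$ point out of it. So we have chosen at most $M$ edges. Now take finitely many with $B_f$ bounded, and let $Y$ be the union of their sets $B_f\sm X$. Then $Y$ is bounded, and only edges of $F$ point into it. By tameness, $Y$~is a region. As all the chosen edges point out of~$Y$, there are again at most $M$ of them.

Hence $\delta(X)$ is finite. No edge of $D(\phi-\sigma)$ leaves~$X$: for edges outside $F$ we have just seen this, and for edges in $F$ it follows from the definition of~$X$. But $e$ enters~$X$. This is impossible, since $\phi-\sigma$ is a flow.
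\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable}]
Call a region \emph{good} if, for every region $U$ contained in it, every lift can be changed on the edges of $G[U]$ alone into a lift that is tame on~$U$. Finite regions are good, and so are finite unions of good regions. By Lemma~\ref{criterion} it suffices to show that $V$ is good.

Call an end \emph{bad} if it lives in no good region. By compactness, every region in which no bad end lives is good. So suppose that there is a bad end. The bad ends form a countable compact Hausdorff space, which has an isolated point~$\omega$. Choose a region $U_0$ in which $\omega$ is the only bad end to live. We show that $U_0$ is good, which will be a contradiction.

Let $U\sub U_0$ be a region and $\phi$ a lift. We may assume that $\omega$ lives in~$U$. With $W_n$ as in the proof of Lemma~\ref{oneend} and $W_0=V$, the sets $U\cap(W_n\sm W_{n+1})$ partition $U$ into good regions. Change $\phi$ inside each of them so that it becomes tame there. Every finite cut is affected by only finitely many of these changes, so the result $\phi'$ is a lift.

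Let $G'$ be obtained from $G$ by identifying all the vertices outside~$U$, if there are any, and deleting loops. Then $G'$ is connected and locally finite, and the restriction of $\phi'$ to $G'$ is admissible with respect to~$\omega$. By Lemma~\ref{oneend}, it agrees on $\delta(U)$ with a finitary lift on~$G'$. Extending this lift by $\phi$ to the edges outside~$U$, we obtain a lift on $G$ that is tame on $U$ and differs from $\phi$ only on~$G[U]$.
\end{proof}

Together with Lemma~\ref{compact}, Theorem~\ref{countable} extends the finite flow theorems to these graphs with their original constants.

\begin{corollary}
Let $G$ be a connected locally finite bridgeless graph with countably many ends. Then $G$ has a finitary nowhere-zero $6$-flow. If $G$ is planar or $4$-edge-connected, it has a finitary nowhere-zero $4$-flow. If Tutte's 5-flow conjecture holds for finite graphs, then $G$ has a finitary nowhere-zero $5$-flow.\qed
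\end{corollary}

By Proposition~\ref{example}, the planar statement is false without the restriction on the number of ends. Whether the first statement needs this restriction remains open.

\begin{thebibliography}{10}

\bibitem{AT}
R.~Aharoni and C.~Thomassen, \emph{Infinite, highly connected digraphs with no two arc-disjoint spanning trees}, J.~Graph Theory \textbf{13} (1989), 71--74.

\bibitem{AMM}
A.~Assem, M.~A.~Mahmoud, and B.~Miraftab, \emph{Nash-Williams' orientation theorems for infinite graphs}, arXiv:2611.33366 (2026).

\bibitem{DN}
M.~DeVos and K.~Nurse, \emph{A short proof of Seymour's 6-flow theorem}, arXiv:2307.04768 (2023).

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{Jaeger}
F.~Jaeger, \emph{Flows and generalized coloring theorems in graphs}, J.~Combin.\ Theory Ser.~B \textbf{26} (1979), 205--216.

\bibitem{Joo}
A.~Jo\'o, \emph{On partitioning the edges of an infinite digraph into directed cycles}, Advances in Combinatorics 2021:2.

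\bibitem{Laviolette}
F.~Laviolette, \emph{Decompositions of infinite graphs: I---bond-faithful decompositions}, J.~Combin.\ Theory Ser.~B \textbf{94} (2005), 259--277.

\bibitem{MM}
B.~Miraftab and M.~J.~Moghadamzadeh, \emph{Algebraic flow theory of infinite graphs}, European J.~Combin. \textbf{62} (2017), 58--69.

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams, \emph{Decomposition of graphs into closed and endless chains}, Proc.\ London Math.\ Soc.~(3) \textbf{10} (1960), 221--238.

\bibitem{Seymour}
P.~D.~Seymour, \emph{Nowhere-zero 6-flows}, J.~Combin.\ Theory Ser.~B \textbf{30} (1981), 130--135.

\bibitem{Th16}
C.~Thomassen, \emph{Orientations of infinite graphs with prescribed edge-connectivity}, Combinatorica \textbf{36} (2016), 601--621.

\bibitem{Th17}
C.~Thomassen, \emph{Nash-Williams' cycle-decomposition theorem}, Combinatorica \textbf{37} (2017), 1027--1037.

\bibitem{Tutte}
W.~T.~Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad.\ J.~Math. \textbf{6} (1954), 80--91.

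\end{thebibliography}

\end{document}
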